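\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\eps}{\varepsilon}

\title{A Linear Bound for Semi-regular Relative Difference Sets\\ with Forbidden Subgroups of Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $\lambda>1$. We prove that an abelian $(\lambda p,p,\lambda p,\lambda)$ relative difference set can exist only if $p<17\lambda$. This is best possible up to the constant. We obtain the sharp bound $p\le\lambda$ when $\lambda$ is a prime, and also under a self-conjugacy condition. No linear bound holds for non-abelian groups: for every $r$ we construct $(4^rq,q,4^rq,4^r)$ relative difference sets for all sufficiently large prime powers $q\equiv1\pmod 4$. Finally, for $p>5$ we show that some group contains a $(4p,p,4p,4)$ relative difference set if and only if $p\equiv 1\pmod 4$.
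\end{abstract}

\section{Introduction}

Let $N$ be a subgroup of order $n$, not necessarily normal, of a group $G$ of order $mn$. We identify subsets of $G$ with their sums in $\Z[G]$, and write $A^{(-1)}=\sum a_gg^{-1}$ for $A=\sum a_gg$. A $k$-subset $R$ of $G$ is an $(m,n,k,\lambda)$ \emph{relative difference set} (RDS) with \emph{forbidden subgroup} $N$ if
\[
RR^{(-1)}=k+\lambda(G-N).
\]
It is \emph{semi-regular} if its parameters are $(\lambda n,n,\lambda n,\lambda)$, and \emph{abelian} if $G$ is abelian.

An abelian semi-regular RDS yields $n+1$ mutually unbiased bases of $\mathbb{C}^{\lambda n}$ \cite{gr}. It is therefore natural to ask how large $n$ can be in terms of $\lambda$. For an odd prime $n=p$, Feng and Xiang \cite{fx} proved that no group contains a $(2p,p,2p,2)$ RDS, and that an abelian $(4p,p,4p,4)$ RDS forces $p=3$, where an example is known \cite{djm}. They also constructed non-abelian $(4q,q,4q,4)$ RDS for all prime powers $q\equiv1\pmod4$ with $q>9$.

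Later work has gone in both directions. Hiramine \cite{hi2} studied abelian RDS with $\lambda=2$ and general $n$, and Zhang and Ge \cite{zg} extended his results. Leung, Schmidt and Zhang \cite{lsz} examined $\lambda\in\{2,3,4\}$ in detail, and showed that for fixed $n$ only finitely many primes $\lambda$ can occur. The work closest to ours is that of Feng \cite{fe}. He obtained non-existence and structural results for $(\lambda p,p,\lambda p,\lambda)$ RDS with $p\nmid\lambda$ by group ring methods, and found examples with $\lambda=p+1$ for Mersenne primes $p$. On the non-abelian side, Zhang and Ge \cite{zg} constructed $(16q,q,16q,16)$ RDS for $q\equiv1\pmod4$, $q>4.2\times10^8$.

Our main result, Theorem~\ref{main}, applies to every $\lambda>1$: an abelian $(\lambda p,p,\lambda p,\lambda)$ RDS satisfies
\[
p<17\lambda .
\]
If $\lambda$ is a prime, or if $-1$ is a power of $p$ modulo the prime-to-$p$ part of $\exp(G)$, then even $p\le\lambda$. The set $\{(x,y,xy)\}\subset\Z_p^3$ is an RDS with $\lambda=p$, so one cannot do better than $p\le\lambda$. We know of no earlier linear bound that is valid for all $\lambda$.

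The main theorem is proved in Section 4. Before that we treat non-abelian groups. In Section 2 we extend the constructions for $\lambda=4$ and $\lambda=16$ to all powers of $4$. In Section 3 we show that the condition $p\equiv1\pmod4$ in the construction of \cite{fx} is necessary for primes $p>3$, whatever the group.

The rest of this section contains preparatory material. Throughout, $p$ is an odd prime, $\kappa=(p-1)/2$, and $\xi$ is a primitive complex $p$th root of unity. For a power $q$ of $p$, let $\eta$ be the quadratic character and $\mathrm{tr}$ the absolute trace of $\F_q$. Completing the square gives
\begin{equation}\label{gauss}
\sum_{x\in\F_q}\xi^{\mathrm{tr}(ax^2+bx)}=\eta(a)\,S\,\xi^{-\mathrm{tr}(b^2/4a)}\qquad(a\ne0),
\end{equation}
where $S$ is the quadratic Gauss sum and $S\overline S=q$. For a group element $h$ we put $\delta_h=1$ if $h=1$, and $\delta_h=0$ otherwise. Functions $\F_p\to\F_p$ are regarded as polynomials of degree less than $p$.

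\begin{Lemma}\label{setup}
Let $\lambda<p$, and let $R$ be a $(\lambda p,p,\lambda p,\lambda)$ RDS in $G$ relative to $N$. Then $G=H\rtimes K$, where $|K|=\lambda$, and $H$ can be identified with $\F_p^2$ so that $N=\{0\}\times\F_p$. Moreover $R=\sum_{g\in K}R_gg$, where $R_g\subset H$ is the graph of a function $f_g$ of degree at least $2$. Writing $h(A)=hAh^{-1}$, we have
\begin{equation}\label{eq}
\sum_{g\in K}R_{hg}\,h(R_g)^{(-1)}=\lambda H+\delta_h(\lambda p-\lambda N)\qquad(h\in K).
\end{equation}
\end{Lemma}

\begin{proof}
Since $\lambda<p$, the Sylow $p$-subgroup $H$ is normal, and it has a complement $K$ by the Schur--Zassenhaus theorem. Splitting the defining equation over the cosets of $H$ gives \eqref{eq}. The set $R$ meets each right coset of $N$ exactly once, so every $R_g$ is a transversal of $N$ in $H$.

Suppose that $H=\langle z\rangle$ is cyclic. Take $h=1$ in \eqref{eq} and multiply together all the terms lying in $zN$. On the left, the contribution of each $g$ telescopes to $1$. On the right we get $z^{\lambda p}\ne1$. Hence $H\cong\F_p^2$.

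Finally, if $\deg f_g\le1$, then a non-identity element has coefficient $p>\lambda$ in $R_gR_g^{(-1)}$, contrary to \eqref{eq}.
\end{proof}

We will also read \eqref{eq} in characteristic $p$. For a nonzero $\mu=\sum_z\mu(z)z\in\Fb_p[H]$, define the \emph{depth} of $\mu$ to be the least degree of a polynomial $F\in\Fb_p[x,y]$ with $\sum_z\mu(z)F(z)\ne0$. The truncated exponential $(x,y)\mapsto\exp(xU+yV)$ defines a ring homomorphism
\[
\Phi:\Fb_p[H]\to\Fb_p[U,V]/(U,V)^p,\qquad
\Phi(\mu)=\sum_{i+j<p}\frac{U^iV^j}{i!\,j!}\sum_{(x,y)\in H}\mu(x,y)x^iy^j .
\]
If $\Phi(\mu)\neq0$, its nonzero homogeneous part of least degree is the \emph{initial form} of $\mu$. The degree of this form is the depth of $\mu$. Note that
\[
\Phi(\mu^{(-1)})(U,V)=\Phi(\mu)(-U,-V),\qquad\Phi(H)=0,\qquad\Phi(N)=V^{p-1}.
\]
Let $\mathcal V$ be the space of all $\mu$ for which $\Phi(\mu)$ equals $cV^\kappa$ plus terms of degree greater than $\kappa$, where $c$ may be zero. The next lemma is a degree argument of the kind used to show that planar functions on $\F_p$ are quadratic \cite{gl,hi1,rs}, and we claim no novelty for it.

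\begin{Lemma}\label{quad}
If the graph of $f:\F_p\to\F_p$ lies in $\mathcal V$, then $\deg f\le2$.
\end{Lemma}

\begin{proof}
Suppose that $D=\deg f\ge3$, and write $p-1=jD+i$ with $0\le i<D$. Then $1\le j<\kappa$. The polynomial $x^if^j$ has degree $p-1$, so $\sum_xx^if(x)^j\ne0$. This is a contradiction once we know that $i+j\le\kappa$.

If $j=1$, the inequality follows from $2i<p-1$. If $j\ge2$, then
\[
2j(D-1)=(j+1)D+(j-1)(D-2)-2\ge p-1,
\]
and so $i+j=p-1-j(D-1)\le\kappa$.
\end{proof}

When $f_g=a_gx^2+b_gx+c_g$ with $a_g\neq0$, we set
\[
\varphi_g(u)=c_g-\frac{(u+b_g)^2}{4a_g},\qquad s_g=-\frac1{4a_g},\qquad\eps_g=\eta(a_g).
\]
Thus $s_g$ is the leading coefficient of $\varphi_g$, and it determines $\eps_g$. By \eqref{gauss},
\begin{equation}\label{val}
\sum_{(x,y)\in R_g}\xi^{\alpha x+\beta y}=\eta(\beta)\,\eps_g\,S\,\xi^{\beta\varphi_g(\alpha/\beta)}\qquad(\beta\ne0).
\end{equation}
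For $u\in\F_p$, we write $\chi_u$ for the character $(x,y)\mapsto\xi^{ux+y}$ of $H$.

We will often use the following fact: \emph{in a vanishing sum of fewer than $p$ terms $\pm\xi^y$, the terms with any given exponent cancel.} Indeed, the total coefficients of $1,\xi,\dots,\xi^{p-1}$ must be equal, and some exponent does not occur.

\section{A construction of $(4^rq,q,4^rq,4^r)$ RDS in non-abelian groups}

In this section $q\equiv1\pmod4$ is a prime power and $\lambda=4^r$. The case $r=1$ is \cite[Theorem 2.2]{fx}, so we assume $r\ge2$. As in \cite{fx}, the RDS will be a union of parabolas. Weil's estimate is used to prescribe quadratic characters, as in \cite{dd,fx,zg}. The additional ingredient is a product formula in a group ring, which supplies all the required cancellations at once.

Fix $\iota\in\F_q$ with $\iota^2=-1$. Let $K=\langle t_1\rangle\times\dots\times\langle t_r\rangle\cong\Z_4^r$, and let $\psi:K\to\F_q^*$ be the homomorphism with $\psi(t_j)=\iota$ for all $j$. Call a function $\eps:K\to\{\pm1\}$ \emph{odd} (resp.\ \emph{even}) if
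\[
\eps(t_1^{e_1}\cdots t_r^{e_r})=\eps_1(e_1)\cdots\eps_r(e_r),
\]
where every $\eps_j:\Z_4\to\{\pm1\}$ takes the value $-1$ an odd (resp.\ even) number of times. Given $b_0,\dots,b_r\in\F_q$, put
\[
s(t_1^{e_1}\cdots t_r^{e_r})=b_0+\sum_{j=1}^rb_j\,\iota^{e_1+\dots+e_j}.
\]

\begin{Lemma}\label{weil}
If $q>4^{\lambda-2}$, then $b_0,\dots,b_r$ can be chosen so that $s$ has no zero and $\eta\circ s$ is odd.
\end{Lemma}

\begin{proof}
The $\lambda$ expressions $c(g)=s(g)-b_0$ are distinct linear forms in $b_1,\dots,b_r$. Since $q>\binom\lambda2$, we can fix $b_1,\dots,b_r$ so that their values are distinct.

The even functions form a group $\mathcal C$ of order $8^r/2^{r-1}=2\lambda$, and the odd functions form a coset $\eps^0\mathcal C$. Let $\mathcal A$ be the set of all $A\subseteq K$ such that $\prod_{g\in A}\gamma(g)=1$ for every $\gamma\in\mathcal C$. This is a binary linear code of size $M=2^\lambda/(2\lambda)\geq3$, so $\sum_{A\in\mathcal A}|A|\le M\lambda/2=2^{\lambda-2}$. Put
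\[
T(b)=\sum_{A\in\mathcal A}\ \prod_{g\in A}\eps^0(g)\,\eta(b+c(g)).
\]
If no $b+c(g)$ vanishes, then $T(b)=M$ when $g\mapsto\eta(b+c(g))$ is odd, and $T(b)=0$ otherwise. The remaining $\lambda$ values of $b$ contribute at most $\lambda M=2^{\lambda-1}$ to $\sum_bT(b)$.

Weil's estimate \cite[Theorem 5.41]{ln} states that $|\sum_b\eta(F(b))|\le(\deg F-1)\sqrt q$ for a non-constant squarefree polynomial $F$. Hence
\[
\sum_bT(b)\ge q-\sqrt q\,(2^{\lambda-2}-M+1)>(M-1)2^{\lambda-2}\ge2^{\lambda-1}.
\]
So a suitable $b_0=b$ exists.
\end{proof}

Let $H=\F_q^2$ and $N=\{0\}\times\F_q$. Let $G=H\rtimes K$, where $g(x,y)=(x,\psi(g)^{-1}y)$ for $g\in K$. For $a\in\F_q^*$ put $Q(a)=\{(x,x^2/a):x\in\F_q\}$, so that $g(Q(a))=Q(\psi(g)a)$. With $s$ as in Lemma~\ref{weil}, define
\[
R=\sum_{g\in K}Q(s(g))\,g .
\]

\begin{Theorem}\label{con}
Let $\lambda=4^r$ with $r\ge2$, and let $q\equiv1\pmod4$ be a prime power with $q>4^{\lambda-2}$. Then $R$ is a $(\lambda q,q,\lambda q,\lambda)$ RDS in $G$ relative to $N$.
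\end{Theorem}

\begin{proof}
Let $\eps=\eta\circ s$, with factors $\eps_1,\dots,\eps_r$ as above. We work in the auxiliary group $\Gamma=\F_q\rtimes K$, with product $(a,g)(a',g')=(a+\psi(g)a',gg')$. In $\Z[\Gamma]$ put
\[
D_j=\sum_{e\in\Z_4}\eps_j(e)\,(0,t_j^e).
\]
Since $\prod_e\eps_j(e)=-1$, we have $D_jD_j^{(-1)}=4$. Therefore the element
\[
W=(b_0,1)\,D_1\,(b_1,1)\,D_2\cdots D_r\,(b_r,1)=\sum_{g\in K}\eps(g)\,(s(g),g)
\]
satisfies $WW^{(-1)}=\lambda$. Now
\[
(s(hg),hg)\,(s(g),g)^{-1}=(s(hg)-\psi(h)s(g),\,h).
\]
So for all $h\in K$ and $c\in\F_q$,
\begin{equation}\label{cancel}
\sum_{g\in K}\eps(hg)\eps(g)\,\xi^{\mathrm{tr}(c(s(hg)-\psi(h)s(g)))}=\lambda\delta_h .
\end{equation}

We have to prove that for every $h\in K$,
\[
\sum_{g\in K}Q(s(hg))\,Q(\psi(h)s(g))^{(-1)}=\lambda H+\delta_h(\lambda q-\lambda N).
\]
Apply the character $(x,y)\mapsto\xi^{\mathrm{tr}(ux+vy)}$. If $u=v=0$, both sides give $\lambda q^2$. If $v=0$ and $u\ne0$, both give $0$. If $v\ne0$, then by \eqref{gauss} the left side gives $q\,\eta(\psi(h))$ times the sum \eqref{cancel} with $c=-u^2/(4v)$. This equals $\lambda q\delta_h$, as does the right side. The identity follows by Fourier inversion.
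\end{proof}

\noindent\textbf{Remark.} For $\lambda=16$ the condition is $q>2^{28}\approx2.7\times10^8$, so the theorem covers the whole range of \cite{zg}.

\section{Non-existence of $(4p,p,4p,4)$ RDS for $p\equiv3\pmod4$}

In this section $p\equiv3\pmod4$ and $p\ge7$. We suppose that $R$ is a $(4p,p,4p,4)$ RDS in some group, and use the notation of Lemma~\ref{setup}.

\begin{Lemma}\label{four}
Every $f_g$ is quadratic.
\end{Lemma}

\begin{proof}
Since $4\nmid p-1$, each element of $K$ acts on $H$ with determinant $\pm1$. So some involution $z\in K$ acts with determinant $1$, and hence as $\pm I$. Write $K=\{1,z,w,zw\}$ and
\[
C=R_z\,z(R_1)^{(-1)}+R_{zw}\,z(R_w)^{(-1)}.
\]
For $h=z$, equation \eqref{eq} reads $C+z(C)^{(-1)}=4H$. For either action of $z$, this gives $C+C^{(-1)}=4H$.

Put $A=R_z\pm z(R_1)$ and $B=R_{zw}\pm z(R_w)$, with the same sign in both. Then
\[
AA^{(-1)}+BB^{(-1)}=4p+4H-4N\pm4H,
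\]
and $\Phi$ maps the right side to $-4V^{p-1}$. Let $d$ be the least degree occurring in $\Phi(A)$ or $\Phi(B)$, and let $a,b\in\F_p[U,V]$ be their parts of degree $d$. As $-1$ is a non-square, $a^2+b^2\ne0$. Hence $d=\kappa$ and $a^2+b^2=\pm4V^{p-1}$.

Factoring $a^2+b^2$ over $\F_{p^2}$ shows that $a$ and $b$ are scalar multiples of $V^\kappa$. Thus $A,B\in\mathcal V$ for both signs. Since $\mathcal V$ is stable under $\pm I$, every $R_g$ lies in $\mathcal V$. Now apply Lemmas~\ref{setup} and~\ref{quad}.
\end{proof}

\begin{Theorem}\label{three}
Let $p\equiv3\pmod4$ be a prime with $p\ge7$. Then no group contains a $(4p,p,4p,4)$ RDS.
\end{Theorem}

\begin{proof}
Fix $h\in K\setminus\{1\}$ and write $\chi_u(h(x,y))=\xi^{\alpha(u)x+\beta(u)y}$. The polynomials $\alpha$ and $\beta$ have degree at most $1$ and no common root. Also, $\beta$ is constant exactly when $h(N)=N$, and then $h$ acts on $N$ as multiplication by $\beta$. Put
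\[
\sigma_g=\eps_{hg}\eps_g,\qquad\tau_g=\varphi_{hg}-\beta\,\varphi_g(\alpha/\beta),\qquad
L=\sum_g\sigma_gs_{hg},\qquad L'=\sum_g\sigma_gs_g .
\]
By \eqref{eq} and \eqref{val}, we have $\sum_g\sigma_g\xi^{\tau_g(u)}=0$ whenever $\beta(u)\ne0$. The four terms cancel in pairs. So $\sum_g\sigma_g=0$, and the polynomial $\beta\sum_g\sigma_g\tau_g$ has at least $p-1$ roots. Its degree is at most $3$, so it is zero. We draw two conclusions.
\begin{enumerate}
\item[(i)] If $\beta$ is not constant, then $L=L'=0$. This follows by taking the coefficient of $u^3$, and by evaluating at the root of $\beta$.
\item[(ii)] If $\beta$ is constant, then $h$ acts by a triangular matrix, whose eigenvalues must be $\pm1$. So $\beta=\pm1$, the coefficient of $u^2$ in $\tau_g$ is $s_{hg}-\beta s_g$, and $L=\beta L'$. Moreover $\tau_1=\tau_g$ for one of the two $g$ with $\sigma_g=-\sigma_1$, since one of these two equations holds for at least four values of $u$.
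\end{enumerate}

Taking $h$ to be an involution, we see from $\sigma_{hg}=\sigma_g$ and $\sum_g\sigma_g=0$ that $\prod_g\eps_g=-1$.

Call a partition of $K$ into two pairs \emph{balanced} if the sums of $s_g$ over the two pairs are equal. If two different partitions were balanced, the $s_g$ would be equal in pairs, and then $\prod_g\eps_g=1$. So at most one of the three partitions is balanced.

For an involution $h$, let $\Pi_h$ be the partition into cosets of $\langle h\rangle$. Here $L=L'$. If $h$ does not centralize $N$, then (i) or (ii) gives $L=0$, so $\Pi_h$ is balanced. If $h$ centralizes $N$, then (ii) gives $s_h-s_1=s_{hg}-s_g$ for some $g\notin\langle h\rangle$, so a partition other than $\Pi_h$ is balanced.

\emph{Case 1.} $K\cong\Z_2^2$. Exactly one partition is balanced, say $\Pi_h$. Then $h$ does not centralize $N$, while the other two involutions do. This is impossible, because $h$ is their product.

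\emph{Case 2.} $K=\langle h\rangle\cong\Z_4$. For this generator $h$ we have $\sigma_g\sigma_{h^2g}=-1$ for all $g$. So the equations $L=0$ and $L'=0$ say, in some order, that $\{\{1,h\},\{h^2,h^3\}\}$ and $\{\{h,h^2\},\{h^3,1\}\}$ are balanced. They cannot both hold. By (i) and (ii), neither holds and $\beta=\pm1$. But then $h^2$ centralizes $N$, so one of these two partitions is balanced, a contradiction.
\end{proof}

Together with \cite[Theorem 2.2]{fx}, which gives existence for $p\equiv1\pmod4$ and $p>9$, this proves the following.

\begin{Theorem}
Let $p>5$ be a prime. Some group contains a $(4p,p,4p,4)$ RDS if and only if $p\equiv1\pmod4$.
\end{Theorem}

\section{Non-existence of $(\lambda p,p,\lambda p,\lambda)$ RDS in abelian groups}

Until the statement of Theorem~\ref{main}, we suppose that $R$ is an abelian $(\lambda p,p,\lambda p,\lambda)$ RDS with $1<\lambda<p$. We use the notation of Lemma~\ref{setup}, where now $G=H\times K$. Note that \emph{no $R_g$ is a translate of another}, since otherwise the left side of \eqref{eq} would have a coefficient at least $p$ for some $h\neq1$.

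We first show that the $R_g$ cannot all be parabolas. This step works modulo a prime divisor of $\lambda$, and it is valid in the whole range $1<\lambda<p$.

\begin{Proposition}\label{notall}
Some $f_g$ is not quadratic.
\end{Proposition}

\begin{proof}
Suppose that all $f_g$ are quadratic. Parabolas with the same leading coefficient are translates of each other, so the $s_g$ are distinct.

Fix $h\ne1$. For $\tau\in\F_p[u]$, let $n(\tau)$ be the sum of $\eps_{hg}\eps_g$ over all $g$ with $\varphi_{hg}-\varphi_g=\tau$. By \eqref{eq} and \eqref{val}, we have $\sum_\tau n(\tau)\xi^{\tau(u)}=0$ for every $u\in\F_p$. Since $\sum_\tau|n(\tau)|\le\lambda<p$, it follows that
\[
\sum_{\tau:\ \tau(u)=y}n(\tau)=0\qquad(u,y\in\F_p).
\]
In particular $\sum_\tau n(\tau)=0$, so $n$ is negative on at most $\lambda/2$ polynomials.

Suppose that $n(\tau)>0$. Then at each $u$, the polynomial $\tau$ agrees with some $\tau'$ for which $n(\tau')<0$. Distinct polynomials of degree at most $2$ agree at no more than two points. This gives $p\le\lambda$, which is false. Hence $n$ is identically zero.

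Let $\langle X\rangle$ be a group of order $p$. Keeping only the coefficients of $u^2$, we conclude that
\[
W=\sum_{g\in K}\eps_gX^{s_g}g\in\Z[\langle X\rangle\times K]\qquad\text{satisfies}\qquad WW^{(-1)}=\lambda .
\]

Choose a prime $\ell\mid\lambda$, and write $K=K_\ell\times K'$ with $K_\ell$ the Sylow $\ell$-subgroup. Let $Y$ be the image of $W$ in $\Fb_\ell[\langle X\rangle\times K_\ell]$, so that $YY^{(-1)}=0$. In $\Fb_\ell[\langle X\rangle]$ put
\[
A=\sum_{g\in K'}\eps_gX^{s_g},\qquad B=\sum_{g\in K}\eps_gX^{s_g}.
\]
Let $\rho:\langle X\rangle\to\Fb_\ell^{\,*}$ be a character. Then $\rho(Y)\rho(Y^{(-1)})=0$ in the local ring $\Fb_\ell[K_\ell]$. The augmentation of $\rho(Y^{(-1)})$ is $\rho(B^{(-1)})$. If this is nonzero, then $\rho(Y^{(-1)})$ is a unit, so $\rho(Y)=0$. In that case the coefficient of the identity in $\rho(Y)$, which is $\rho(A)$, vanishes.

Thus $\rho(AB^{(-1)})=0$ for all $\rho$. Since $\ell\ne p$, we get $AB^{(-1)}=0$. But the $s_g$ are distinct, so the coefficient of the identity in $AB^{(-1)}$ is $|K'|$. This is not divisible by $\ell$, a contradiction.
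\end{proof}

For a character $\theta:K\to\Fb_p^{\,*}$, put $R_\theta=\sum_g\theta(g)R_g\in\Fb_p[H]$. Since $p\nmid\lambda$, the $R_\theta$ span the same space as the $R_g$.

\begin{Lemma}\label{depth}
Every $R_\theta$ is nonzero. Its depth $d_\theta$ has the following properties.
\begin{enumerate}
\item[(a)] $d_\theta+d_{\theta^{-1}}=p-1$, and the initial form of $R_\theta$ is a scalar multiple of $V^{d_\theta}$.
\item[(b)] $d_{\theta^p}=d_\theta$.
\item[(c)] $d_\theta<\kappa$ for some $\theta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Multiply \eqref{eq} by $\theta(h)$, sum over $h$, and apply $\Phi$. This gives
\[
\Phi(R_\theta)(U,V)\cdot\Phi(R_{\theta^{-1}})(-U,-V)=-\lambda V^{p-1}.
\]
So both factors are nonzero, and the product of the two initial forms is $\pm\lambda V^{p-1}$. Unique factorization gives (a). Applying the Frobenius map to the coefficients gives (b).

If (c) fails, then (a) shows that $d_\theta=\kappa$ and $R_\theta\in\mathcal V$ for all $\theta$. Hence every $R_g$ lies in $\mathcal V$, and every $f_g$ is quadratic by Lemmas~\ref{setup} and~\ref{quad}. This contradicts Proposition~\ref{notall}.
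\end{proof}

So some $R_\theta$ has depth greater than $\kappa$, although its support has at most $\lambda p$ points. To exploit this we need two facts about plane curves. The first is a Cayley--Bacharach estimate in the spirit of Ellia and Peskine \cite{ep}.

\begin{Lemma}\label{cb}
Let $0\ne\mu\in\Fb_p[H]$ have depth $d$ and support $Z$. Let $F\in\Fb_p[x,y]$ be a nonzero polynomial of least degree $t$ that vanishes on $Z$. Then every irreducible factor of $F$ of degree $\nu$ vanishes at $\nu(d-t+2)$ or more points of $Z$. Moreover,
\[
|Z|\ge t(d-t+2)\qquad\text{and}\qquad|Z|\ge t(t+1)/2 .
\]
\end{Lemma}

\begin{proof}
The last inequality holds because restriction to $Z$ is injective on polynomials of degree less than $t$.

Let $C$ be an integral projective plane curve of degree $\nu$. Let $E\subset C$ be a finite set of affine points, with ideal sheaf $\mathcal I\subset\mathcal O_C$, and let $n\ge0$. Suppose that some function on $E$ is not the restriction of a polynomial of degree at most $n$. We claim that
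\begin{equation}\label{rr}
|E|\ge\nu(n-\nu+3).
\end{equation}
Every section of $\mathcal O_C(n)$ comes from a form of degree $n$, so $H^1(C,\mathcal I(n))\ne0$. The dualizing sheaf of $C$ is $\mathcal O_C(\nu-3)$, whether or not $C$ is singular. By Serre duality there is a nonzero map $\mathcal I(n)\to\mathcal O_C(\nu-3)$. Both sheaves are torsion-free of rank one, so this map is injective with cokernel of finite length. Comparing Euler characteristics gives $n\nu-|E|\le\nu(\nu-3)$, which is \eqref{rr}.

Now write $F=\prod_iF_i$, with $F_i$ irreducible of degree $\nu_i$. Let $\mu_i$ be the pointwise product of $\mu$ and $F/F_i$, and let $E_i$ be its support. By the minimality of $t$, each $E_i$ is nonempty. It lies on the curve $F_i=0$, and the $E_i$ are pairwise disjoint.

The element $\mu_i$ annihilates all polynomials of degree at most $n=d-1-t+\nu_i$. If $n\ge0$, then \eqref{rr} gives $|E_i|\ge\nu_i(d-t+2)$. If $n<0$, the same bound holds because its right side is at most $\nu_i(2-\nu_i)\le1$. Summing over $i$ completes the proof.
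\end{proof}

The second fact is due to St\"ohr and Voloch.

\begin{Lemma}\label{sv}
An irreducible plane curve over $\Fb_p$ of degree $\nu$, where $2\le\nu<p$, contains at most $\nu(\nu+p-1)/2$ points of $\F_p^2$.
\end{Lemma}

For curves defined over $\F_p$ this is \cite[Theorem 0.1]{sv}. The hypothesis there, that not every point is an inflection, is automatic when $2\le\nu<p$. A curve not defined over $\F_p$ has at most $\nu^2$ rational points, by B\'ezout's theorem applied to the curve and its Frobenius conjugate.

We can now prove the main theorem.

\begin{Theorem}\label{main}
Let $p$ be an odd prime and let $\lambda>1$. Suppose that an abelian group $G$ contains a $(\lambda p,p,\lambda p,\lambda)$ RDS. Then the following hold.
\begin{enumerate}
\item[(1)] $p<17\lambda$.
\item[(2)] If $-1$ is a power of $p$ modulo the prime-to-$p$ part of $\exp(G)$, then $p\le\lambda$.
\item[(3)] If $\lambda$ is a prime, then $p\le\lambda$.
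\end{enumerate}
\end{Theorem}

\begin{proof}
In each part we suppose that the conclusion fails. Then $\lambda<p$, and the results above apply.

\medskip
(1) Suppose that $p\ge17\lambda$, and let $Z_0=\bigcup_gR_g$. We first show that \emph{every line contains fewer than $p/2$ points of $Z_0$}.

It is enough to consider lines defined over $\F_p$. A vertical line contains at most $\lambda$ points of $Z_0$. For the other lines, fix $u$ and let $a(c)$ be the number of pairs $(g,x)$ with $ux+f_g(x)=c$. Summing \eqref{eq} over $h$ shows that $|\sum_ca(c)\xi^{vc}|^2=\lambda p$ for all $v\ne0$. By Parseval's identity, $\sum_c(a(c)-\lambda)^2=\lambda(p-1)$. Hence $a(c)<\lambda+\sqrt{\lambda p}<p/2$.

Let $e=\min_\theta d_\theta$. By Lemma~\ref{depth}(c), $e<\kappa$.

\emph{Case 1.} $e\le p/3+1$. By Lemma~\ref{depth}(a), some $R_\theta$ has depth $d=p-1-e\ge2p/3-2$. Its support lies in $Z_0$, so Lemma~\ref{cb} gives a polynomial $F$ whose degree $t$ satisfies
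\begin{equation}\label{tb}
t<\sqrt{2\lambda p}<p/2,\qquad t(2p/3-t)\le\lambda p .
\end{equation}
An irreducible factor of $F$ of degree $\nu$ vanishes at no fewer than $\nu(2p/3-t)$ points of $Z_0$. It vanishes at no more than $\nu(\nu+p-1)/2$ of them. This follows from Lemma~\ref{sv} if $\nu\ge2$, and from the bound for lines if $\nu=1$. Therefore
\[
2p/3-t\le(t+p-1)/2,
\]
and so $t>p/9$. For $p/9<t<p/2$ we have
\[
t(2p/3-t)>\frac{5p^2}{81}>\frac{p^2}{17}\ge\lambda p ,
\]
which contradicts \eqref{tb}.

\emph{Case 2.} $e>p/3+1$. Some $R_g$ has depth exactly $e$. We show that it lies on a conic; compare the results of G\'acs \cite{ga} and of Ball and G\'acs \cite{bg} on graphs with many vanishing moments.

Apply Lemma~\ref{cb} to $R_g$. Since $p\ge34$, we get $t<\sqrt{2p}<p/3<e-1$. If $t\ge3$, then
\[
p\ge t(e+2-t)\ge3(e-1)>p,
\]
which is absurd. So $t\le2$. Two lines cannot cover $R_g$, so it lies on an irreducible conic. This conic has at least five rational points. It is therefore defined over $\F_p$, and has exactly $p+1$ rational projective points.

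Let $P_\infty$ be the point at infinity of the vertical lines. Each of the $p$ rational vertical lines meets $R_g$. If $P_\infty$ were not on the conic, at most two of these lines would be tangents, and the conic would have at least $2p-2$ rational points. So $P_\infty$ is on the conic, and the tangent there is the line at infinity.

This means that $f_g$ is quadratic. A polynomial of degree less than $\kappa$ then restricts on $R_g$ to a polynomial in $x$ of degree less than $p-1$, whose sum over $\F_p$ is zero. So $R_g$ has depth at least $\kappa>e$, a contradiction.

\medskip
(2) Since $\lambda<p$, the hypothesis says that $p^j\equiv-1\pmod{\exp(K)}$ for some $j$. By Lemma~\ref{depth}(b), $d_{\theta^{-1}}=d_\theta$ for all $\theta$. Then $d_\theta=\kappa$ for all $\theta$ by Lemma~\ref{depth}(a), contrary to Lemma~\ref{depth}(c).

\medskip
(3) Let $\mathcal O=\Z[\xi]$. For $u\in\F_p$ put $r_u=\sum_g\chi_u(R_g)\,g\in\mathcal O[K]$, and let $w_u\in\mathcal O$ be its augmentation. Let $*$ denote complex conjugation combined with inversion in $K$. By \eqref{eq},
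\[
r_ur_u^*=w_u\overline{w_u}=\lambda p .
\]
Fix $u$ and put
\[
\gamma=(r_u/w_u)(r_0/w_0)^{-1}=\sum_g\gamma_gg\in\mathbb{Q}(\xi)[K].
\]
Then $\gamma\gamma^*=1$, and $\gamma$ has augmentation $1$. We check at each prime that the $\gamma_g$ are integral.

Let $\mathfrak q$ be a prime of $\mathcal O$ not above $p$. If $\mathfrak q\nmid\lambda$, then $r_u/w_u$ is clearly a unit of $\mathcal O_{\mathfrak q}[K]$. If $\mathfrak q\mid\lambda$, then $\mathcal O_{\mathfrak q}[K]$ is local, and its units are the elements whose augmentation is a unit. Since $\lambda p$ has valuation $1$ at $\mathfrak q$, one of $w_u$ and $\overline{w_u}$ is a unit. Hence $r_u/w_u=(r_u^*/\overline{w_u})^{-1}$ is again a unit. The same holds for $r_0/w_0$, so $\gamma$ is integral at $\mathfrak q$.

Next let $\omega$ be a primitive $\lambda$th root of unity, and let $\mathfrak P$ be a prime of $\mathcal O[\omega]$ above $p$. At $\mathfrak P$, the element $\xi-1$ has valuation $1$ and $p$ has valuation $p-1$. Identify the complex characters $\theta$ of $K$ with their reductions modulo $\mathfrak P$. The binomial theorem gives
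\[
\theta(r_u)=\sum_{j=0}^{p-1}c_j(\xi-1)^j,\qquad c_j\in\Z[\omega],
\]
where $c_j$ reduces to $\sum_{(x,y)}R_\theta(x,y)\binom{ux+y}{j}$.

For $j<d_\theta$ this reduction is zero, so $c_j$ has valuation at least $p-1$. For $j=d_\theta$ it is the value of the initial form of $R_\theta$ at $(u,1)$. By Lemma~\ref{depth}(a), that value is nonzero and independent of $u$. All depths are positive because $|R_g|=p$, so $d_\theta\le p-2$. Therefore $\theta(r_u)/\theta(r_0)\equiv1\pmod{\mathfrak P}$ for every $\theta$, including the principal character. By Fourier inversion, $\gamma$ is integral at $\mathfrak P$ and $\gamma\equiv1\pmod{\mathfrak P}$.

Thus all $\gamma_g$ lie in $\mathcal O$, with $\gamma_1\ne0$ and $\sum_g\gamma_g\overline{\gamma_g}=1$. By the inequality of arithmetic and geometric means, each nonzero term of this sum has trace at least $p-1$. So only $\gamma_1$ is nonzero, and the augmentation gives $\gamma=1$.

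It follows that $\chi_u(R_g)/w_u$ is independent of $u$ for each $g$. By Fourier inversion in $u$, the functions $x\mapsto\xi^{f_g(x)}$ are proportional to one another. So the $R_g$ are translates of one another, which is impossible.
\end{proof}

\noindent\textbf{Remark.} If $p\nmid\lambda$, part (2) says that $\lambda\ge p+1$. This is attained by Feng's parameters \cite{fe} when $p=2^r-1$ is a Mersenne prime. Explicitly, take $G=\F_p^2\times\Z_2^r$, let $R_1$ be the parabola $y=x^2$, and let the other $R_g$ be its $p$ tangents. A character that is non-principal on $N$ takes on $R$ a value of modulus $|S\pm p|=\sqrt{p(p+1)}$, and all other non-principal characters vanish on $R$.

\section{Conclusion}

For each $\lambda>1$, abelian $(\lambda p,p,\lambda p,\lambda)$ RDS are confined to $p<17\lambda$. In contrast, for $\lambda=4^r$ non-abelian ones exist for all large primes $p\equiv1\pmod4$. Theorems~\ref{con} and~\ref{main} therefore give, for every $r\ge2$, an infinite family of RDS that are \emph{genuinely non-abelian} in the sense of \cite{fx}: no abelian RDS has their parameters.

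We expect that $p\le\lambda$ holds for every abelian $(\lambda p,p,\lambda p,\lambda)$ RDS with $\lambda>1$, but we have not proved this. A counterexample would have composite $\lambda$ and $\lambda<p<17\lambda$, and it would violate the hypothesis of Theorem~\ref{main}(2). For $(4p,p,4p,4)$ RDS in arbitrary groups, the only odd prime not decided by \cite{djm}, \cite{fx} and Theorem~\ref{three} is $p=5$.

\end{document}
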